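# Real convexity for group-valued moment maps and arbitrary involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact connected quasi-Hamiltonian space for a compact simply connected group, with moment map $\mu$ and a compatible form-reversing involution. We prove that every component $L$ of the real locus satisfies $\mu(L)=\mu(M)\cap Q$, where $Q$ is the corresponding component of the real locus of the target. The image of $L$ in the alcove is an affine section of the moment polytope. This proves a conjecture of Schaffhauser in componentwise form, and extends it to all components $Q$, to twisted moment maps, and to proper quasi-symplectic groupoids. As applications, we reduce the Horn problem for double cosets of arbitrary symmetric subgroups to the problem for conjugacy classes, and we settle the case left open in Pawlowski's classification of the factorizations $SU(N)=KaKbK$.

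## 1. Introduction

### 1.1 Previous results

For ordinary Hamiltonian actions, the moment image of the fixed set of an antisymplectic involution was determined by Duistermaat [Du] for tori and by O'Shea and Sjamaar [OS] in general. Without involutions, convexity is known for group-valued moment maps [MW, AMM], for their twisted version [Me], and for proper quasi-symplectic groupoids [Z].

Schaffhauser [S1] proved a real convexity theorem for group-valued moment maps under two restrictions:

- the involution $\tau$ of the group has maximal rank;
- the real component maps into the identity component $Q_0$ of $\{u:\tau(u)=u^{-1}\}$.

He conjectured that the first restriction is unnecessary [S1, §3.1]. Zung [Z] conjectured that his groupoid results have analogues with an involution. Results for the based loop group appear in [JM, Ho], but to my knowledge [S1] has remained the best general theorem. Its proof uses the principal cross-section, which the real locus can miss entirely when $\tau$ does not have maximal rank.

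### 1.2 The main theorem

Let $\hat U$ be a Lie group whose identity component $U$ is compact and simply connected. Fix an $\operatorname{Ad}\hat U$-invariant inner product on $\mathfrak u$ and a component $P$ of $\hat U$. The usual, untwisted, case is $P=U$. The $U$-conjugacy classes in $P$ are the fibres of a map $q:P\to\mathcal A$ onto a convex polytope, the alcove, in a vector space $E$ [Me, §2].

Let $\theta^L,\theta^R$ be the Maurer–Cartan forms and $\chi=\frac1{12}\langle\theta^L,[\theta^L,\theta^L]\rangle$. Write $\iota_X$ for contraction with the vector field $\frac d{dt}\big|_0\exp(tX)\cdot x$. A *quasi-Hamiltonian space* is a $U$-manifold $M$ with an invariant 2-form $\omega$ and an equivariant map $\mu:M\to P$ such that
$$d\omega=-\mu^*\chi,\qquad \iota_X\omega=\tfrac12\mu^*\langle\theta^L+\theta^R,X\rangle,\qquad \ker\omega\cap\ker d\mu=0. \tag{1}$$
Put $\Psi=q\circ\mu$.

A *real structure* consists of an isometric involutive automorphism $\tau$ of $U$ and involutions $\sigma$ of $P$ and $\beta$ of $M$, with
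$$\sigma(upv)=\tau(v)^{-1}\sigma(p)\tau(u)^{-1},\qquad \beta(ux)=\tau(u)\beta(x),\qquad \mu\beta=\sigma\mu,\qquad \beta^*\omega=-\omega$$
for $u,v\in U$. The group $K=U^\tau$ is connected because $U$ is simply connected.

The setting of [S1] is $P=U$ and $\sigma(u)=\tau(u)^{-1}$. There the isometry assumption costs nothing. Pulling (1) back by $\beta$ shows that (1) also holds for $\tau^*\langle\,,\rangle$, and hence for the average of the two inner products.

**Theorem A.** *Let $M$ be a compact connected quasi-Hamiltonian space with a real structure. Let $L$ be any component of $M^\beta$, let $Q$ be the component of $P^\sigma$ containing $\mu(L)$, and let $E_Q$ be the affine span of $q(Q)$. Then:*

1. *$\mu(L)=\mu(M)\cap Q$.*
2. *$\Psi(L)=\Psi(M)\cap E_Q$, and this set is a convex polytope.*
3. *The map $\Psi:L\to\Psi(L)$ is open.*

*Moreover, $q$ identifies $Q/K$ with $\mathcal A\cap E_Q$.*

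To compare with [S1], let $\mathfrak a$ be maximal abelian in $\mathfrak u^{-\tau}$, and take the fundamental alcove in a Weyl chamber adapted to $\mathfrak a$ (see §2). We will see that $E_{Q_0}=\mathfrak a$. So if $\mu(L)\subset Q_0$, then
$$\mu(L)\cap\exp\mathcal A=\mu(M)\cap\exp\mathcal A\cap Q_0=\exp\big(\Psi(M)\cap\mathfrak a\big). \tag{2}$$
This is Schaffhauser's conjecture, stated componentwise as in his theorem. His theorem is the case in which $\mathfrak a$ is a Cartan subalgebra. Section 4 shows that one must separate the components $Q$, and that simple connectivity is needed.

The next result gives a real convexity theorem of the kind Zung conjectured. The terms are defined in §5.

**Theorem B.** *Let $\Gamma\rightrightarrows P$ be a proper quasi-symplectic groupoid whose isotropy groups have connected coadjoint orbits, and let $q:P\to E$ be a developing map. Let $(M,\omega,\mu)$ be a connected Hamiltonian $\Gamma$-space with a real structure. Suppose that $\Psi=q\circ\mu$ is proper as a map into some convex set $\mathcal T\subset E$, as happens when $M$ is compact.*

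*Then assertions 2 and 3 of Theorem A hold, with "convex locally polyhedral set" in place of "convex polytope". If in addition $P$ is connected and $q$ is a proper map into $\mathcal T$, then assertion 1 holds.*

### 1.3 Applications

Let $s_1,\dots,s_n\in\hat U$ satisfy $s_j^2=1$, where $n\ge2$ and indices are taken mod $n$. Let $K_j$ be the centralizer of $s_j$ in $U$. Any family of symmetric subgroups of $U$ arises this way, by taking $\hat U$ to be a semidirect product. Put
$$P_j=Us_js_{j+1},\qquad c_j(g)=s_j\,g\,s_{j+1}\,g^{-1}\in P_j,\qquad \delta_j=q_j\circ c_j,$$
where $g\in U$ and $q_j$ is the alcove map of $P_j$.

**Theorem C.** *The map $\delta_j$ identifies $K_j\backslash U/K_{j+1}$ with a convex polytope. For $a_1,\dots,a_n\in U$, let $\mathcal C_j$ be the $U$-conjugacy class of $c_j(a_j)$. Then*
$$1\in K_1a_1K_2a_2\cdots K_na_nK_1\iff 1\in\mathcal C_1\cdots\mathcal C_n .$$
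*The tuples $(\delta_1(a_1),\dots,\delta_n(a_n))$ for which this holds form a convex polytope.*

The first sentence is a form of the classical Cartan decomposition. The equivalence was known for $U(N)/O(N)$ and for a single involution of maximal rank [FW, S1, S2]. Its noncompact counterpart is Thompson's conjecture, proved in [AMW, EL, KLM].

When all $s_j$ are equal, $c_j(g)=\tau(g)g^{-1}$. Theorem C then says that the alcove-valued side lengths of polygons in any simply connected compact symmetric space $U/K$ are characterized by the quantum Horn inequalities of $U$ [AW, Be, TW].

**Theorem D.** *Let $\mathbb F=\mathbb C$ or $\mathbb H$. Write $\angle(V,V')$ for the decreasing vector of principal angles between subspaces of $\mathbb F^N$.*

1. *As $V_1,\dots,V_n$ range over subspaces of arbitrary fixed dimensions, the tuples $(\angle(V_1,V_2),\dots,\angle(V_n,V_1))$ form a convex polytope.*
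2. *Let $N=2k+r$ with $r\ge0$. Let $U=SU(N)$ or $Sp(N)$, and let $K$ be the stabilizer of a $k$-plane $V_0$. Then $KaKbK=U$ if and only if $\angle(V_0,aV_0)=\angle(V_0,bV_0)=(x_1,\dots,x_k)$ with*
$$x_i+x_{k+1-i}\ge\tfrac\pi2\quad(1\le i\le k),\qquad x_{i+r}+x_{k+1-i}\le\tfrac\pi2\quad(1\le i\le k-r). \tag{3}$$

Pawlowski [Pa] classified the solutions of $KaKbK=SU(N)$ for every symmetric subgroup except $S(U(k)\times U(k+r))$ with $r>0$. Part 2 completes that classification.

## 2. The local Hamiltonian statement

The two propositions of this section are essentially due to Sjamaar [Sj] and O'Shea–Sjamaar [OS]. We need them in a precise componentwise form, so we give short proofs. The nearest-point argument follows an idea of Kirwan [Ki].

Let $G$ be compact and connected, and identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product. Given a closed chamber $\mathfrak t_+$, let $\xi_+$ be the point of $G\xi\cap\mathfrak t_+$. Recall that
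$$\langle\xi_+,\zeta\rangle=\max_{g\in G}\langle\xi,g\zeta\rangle\qquad(\zeta\in\mathfrak t_+). \tag{4}$$
We use the nonabelian convexity theorem in the following form [Ki, HNP, Sj, Kn].

**(K)** *If $Y$ is a connected Hamiltonian $G$-manifold with proper moment map $\nu$, then $\nu_+(Y)$ is closed, convex and locally polyhedral, and $\nu_+:Y\to\nu_+(Y)$ is open with connected fibres.*

Let $\tau$ be an isometric involution of $G$, with $\pm1$-eigenspaces $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Let $K_G$ be the identity component of $G^\tau$, and let $\mathfrak a\subset\mathfrak p$ be maximal abelian. One can choose $\mathfrak t\supset\mathfrak a$ and $\mathfrak t_+$ so that $\mathfrak a_+=\mathfrak a\cap\mathfrak t_+$ is a closed chamber for the restricted roots. We call such a chamber *adapted*. Then $\xi\mapsto\xi_+$ restricts to the quotient map $\mathfrak p\to\mathfrak p/K_G=\mathfrak a_+$, which is open with connected fibres.

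A Hamiltonian $G$-manifold $(Y,\omega,\nu)$ is *real* if it has an antisymplectic involution $\beta$ with $\nu\beta=-\tau\nu$. Since $G$ is connected, this implies $\beta(gy)=\tau(g)\beta(y)$.

**Lemma 2.1.** *Let $Y$ be real, let $x\in Y^\beta$ with $\nu(x)=0$, and let $\zeta\in\mathfrak p\cap\mathfrak t_+$. If $|\nu_+-\zeta|\ge|\zeta|$ near $x$ in $Y^\beta$, then $\langle\nu_+,\zeta\rangle\le0$ near $x$ in $Y$.*

*Proof.* By (4), near $x$ in $Y^\beta$ we have
$$2\langle\nu,g\zeta\rangle\le|\nu|^2\qquad\text{for all }g\in G. \tag{5}$$

*First order.* Let $\eta\in K_G\zeta\subset\mathfrak p$. By (5), $d_x\langle\nu,\eta\rangle$ vanishes on $T_xY^\beta$. The function $\langle\nu,\eta\rangle$ is $\beta$-invariant, so its differential also vanishes on the $(-1)$-eigenspace of $b=d_x\beta$. Hence the span $\mathfrak m$ of $K_G\zeta$ lies in the stabilizer algebra $\mathfrak g_x$.

Let $\mathfrak m'$ be the orthogonal complement of $\mathfrak m$ in $\mathfrak p$. We have $[\mathfrak m,\mathfrak m']\subset\mathfrak k$ and $\langle\mathfrak k,[\mathfrak m,\mathfrak m']\rangle=\langle[\mathfrak k,\mathfrak m],\mathfrak m'\rangle=0$, so $[\mathfrak m,\mathfrak m']=0$. The subalgebra $\mathfrak n\subset\mathfrak g_x$ generated by $\mathfrak m$ is therefore normalized by $\mathfrak k$, $\mathfrak m$ and $\mathfrak m'$. So $\mathfrak n$ is an ideal of $\mathfrak g$ containing $\zeta$. It follows that
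$$G\zeta=G_x\zeta,\qquad[\zeta,\mathfrak g_x^\perp]=0. \tag{6}$$

*Second order.* Let $Z$ be the infinitesimal action of $\zeta$ on $T_xY$. It is skew for an invariant metric, so $T_xY=\ker Z\oplus W$ with $W=\operatorname{im}Z$. It anticommutes with $b$, so $W$ splits into $b$-eigenspaces $W^\pm$. The Hessian of $f=\langle\nu,\zeta\rangle$ at $x$ is $\mathcal H(v,w)=\omega(Zv,w)$. It has kernel $\ker Z$. It is $b$-invariant, so $\mathcal H(W^+,W^-)=0$.

The image of $d_x\nu$ lies in $\mathfrak g_x^\perp$. Equivariance and (6) give $d_x\nu(Zv)=[\zeta,d_x\nu(v)]=0$. Thus $|\nu|^2=O(t^4)$ along any curve through $x$ in $Y^\beta$ with velocity in $W^+$. By (5), $\mathcal H\le0$ on $W^+$.

The operator $I=Z(-Z^2)^{-1/2}$ on $W$ is an odd polynomial in $Z$. So it anticommutes with $b$ and, like $Z$, is skew for $\mathcal H$. Since $I^2=-1$, it preserves $\mathcal H$ and maps $W^+$ onto $W^-$. Hence $\mathcal H\le0$ on all of $T_xY$.

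By the equivariant Darboux theorem, $f$ is its own quadratic part in suitable coordinates. So $f\le0$ on a $G_x$-invariant neighbourhood of $x$. For $y$ in this neighbourhood, (4) and (6) give $\langle\nu_+(y),\zeta\rangle=\max_{g\in G_x}f(g^{-1}y)\le0$. ∎

In the real case we now use an adapted chamber.

**Proposition 2.2.** *If $Y$ is real and connected and $\nu$ is proper, then $\nu_+(L)=\nu_+(Y)\cap\mathfrak a$ for every component $L$ of $Y^\beta$.*

*Proof.* The inclusion $\subset$ holds because $\nu(L)\subset\mathfrak p$. Conversely, let $\xi\in\nu_+(Y)\cap\mathfrak a$. By properness, some $x\in L$ minimizes $|\nu_+-\xi|$ on $L$. Moving $x$ by $K_G$, we may assume that $\eta=\nu(x)\in\mathfrak a_+$.

For a small ball $B$ about $0$ in $\mathfrak g_\eta$, the symplectic cross-section $Y'=\nu^{-1}(\eta+B)$ is a real Hamiltonian $G_\eta$-manifold with moment map $\nu'=\nu-\eta$. Use the chamber of $G_\eta$ containing $\mathfrak t_+$. Then $\nu_+=\eta+\nu'_+$ on $Y'$. The vector $\zeta=\xi-\eta\in\mathfrak p$ lies in this chamber, because the roots of $G_\eta$ vanish on $\eta$.

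Lemma 2.1 gives $\langle\nu_+-\eta,\zeta\rangle\le0$ near $x$ in $Y'$, and hence near $x$ in $Y$ by invariance. By (K), the image of any neighbourhood of $x$ contains $\eta+t\zeta$ for small $t>0$. Thus $\zeta=0$. ∎

**Proposition 2.3.** *Let $Y$ be any Hamiltonian $G$-manifold, and let $\nu(x)=0$.*

1. *There are a polyhedral cone $C\subset\mathfrak t_+$ and an open neighbourhood $O$ of $x$ such that $\nu_+:O\to C$ is open with connected fibres.*
2. *If $Y$ is real and $x\in Y^\beta$, then the $\nu_+$-image of every neighbourhood of $x$ in $Y^\beta$ contains a neighbourhood of $0$ in $C\cap\mathfrak a$.*

*Proof.* Let $H=G_x$. Let $V$ be the symplectic slice at $x$, a unitary $H$-module with quadratic moment map $\nu_V$. The Marle–Guillemin–Sternberg normal form identifies a neighbourhood of $Gx$ with a neighbourhood of the zero section in the Hamiltonian manifold
$$Y_0=(T^*G\times V)/\!/H=G\times_H(\mathfrak h^\perp\times V),\qquad \nu[g,\lambda,v]=g(\lambda+\nu_V(v)).$$
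In the real case one may arrange that $\beta[g,\lambda,v]=[\tau g,-\tau\lambda,bv]$ with $b$ antiunitary [OS]. Indeed, all choices in the usual proof can be made invariant under the compact group $G\rtimes\mathbb Z/2$. The Moser vector field is then invariant, because $\beta$ changes the sign of both the form and its primitive.

Let a circle act on $V$ by scalars, and extend $\tau$ by inversion on the circle. The moment map $\tilde\nu=(\nu,\frac12|v|^2)$ of $G\times S^1$ on $Y_0$ is proper, since $|\lambda|\le|\nu|$. Its zero set is $Gx$, so the sets $O_\epsilon=\{|\tilde\nu|<\epsilon\}$ form a neighbourhood basis of $Gx$. By (K) and the scaling $(\lambda,v)\mapsto(t^2\lambda,tv)$, the set $\tilde C=\tilde\nu_+(Y_0)\subset\mathfrak t\times\mathbb R$ is a polyhedral cone. Let $C$ be its projection to $\mathfrak t$.

A linear surjection between polyhedral cones is open, so (K) shows that $\nu_+:O_\epsilon\to C$ is open. Its fibres are preimages of convex sets under $\tilde\nu_+$, so they are connected by (K). This proves part 1.

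Let $L_0$ be the component of $x$ in $Y_0^\beta$. The scaling retracts $L_0$ onto $L_0\cap Gx$, which is therefore connected. The $K_G$-orbits are open in $(Gx)^\beta$, so $L_0\cap Gx=K_Gx$. Hence, for any neighbourhood $O'$ of $x$ in $L_0$, the set $K_GO'$ contains $L_0\cap O_\epsilon$ for some $\epsilon$.

By Proposition 2.2, $\tilde\nu_+(L_0\cap O_\epsilon)$ is the $\epsilon$-ball about $0$ in $\tilde C\cap(\mathfrak a\times\mathbb R)$. Its projection is a neighbourhood of $0$ in $C\cap\mathfrak a$, and it is contained in $\nu_+(O')$. ∎

## 3. From local to global

The next lemma is the local–global principle of [CDM, HNP], with a convex target.

**Lemma 3.1.** *Let $X$ be a connected manifold, $\mathcal T\subset E$ convex, and $f:X\to\mathcal T$ continuous and proper. Suppose each $x$ has an open neighbourhood $O_x$ that $f$ maps openly, with connected fibres, into a polyhedral cone $C_x$ with apex $f(x)$. Then $f(X)$ is convex, and $f:X\to f(X)$ is open with connected fibres. In particular, $f(X)$ coincides with $C_x$ near $f(x)$.*

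*Proof.* Fix $e\in f(X)$. The components $F_i$ of the compact set $f^{-1}(e)$ are open in it, so there are finitely many. Choose disjoint open neighbourhoods $N_i$ of them. The cone $C_x$ is locally constant along the fibre, so it equals a fixed cone $C_i$ on $F_i$.

Cover the fibre by finitely many $O_x$ with $f(x)=e$. For a small ball $B$ about $e$, properness and openness give the following:

- $f^{-1}(B)$ is covered by the chosen $O_x$, and also by the $N_i$;
- $B\cap C_i\subset f(O_x\cap N_i)$ for each chosen $x\in F_i$;
- $B\cap C_i\subset f(O_x\cap O_{x'})$ whenever two chosen sets meet on $F_i$.

Since the fibres in $O_x$ are connected, $O_x\cap f^{-1}(B)\subset N_i$ for each chosen $x\in F_i$. It follows that $N_i\cap f^{-1}(B)\to B\cap C_i$ is an open surjection with connected fibres.

Thus the space $\bar X$ of components of fibres is connected and Hausdorff, and the induced proper map $\bar f:\bar X\to\mathcal T$ is locally a homeomorphism onto convex sets. By [BK, Theorem 15], such a map is open onto its image, and any two points of $\bar X$ are joined by a path that it maps monotonically onto a segment. So its image is convex and, being locally injective, it is injective. ∎

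Now let $\mu:M\to P$ be any smooth map of manifolds and $q:P\to E$ a continuous map. Let $\beta,\sigma$ be smooth involutions with $\mu\beta=\sigma\mu$.

A *chart at $p\in P$* identifies an open neighbourhood $N$ of $p$ with $D\times B$, and $\mu^{-1}(N)$ with $D\times Y$, so that $p=(0,0)$ and
$$\mu(d,y)=(d,\nu(y)),\qquad q(d,\xi)=A(\xi_+).$$
Here:

- $D$ is a ball about $0$ in a Euclidean space;
- $B$ is a ball about $0$ in the Lie algebra of a compact connected group $G$;
- $(Y,\nu)$ is a possibly empty Hamiltonian $G$-manifold;
- $A:\mathfrak t\to E$ is an affine isomorphism.

The chart is *real* if $Y$ has a real structure $(\tau,\beta_Y)$ and there is a linear involution $\rho$ of $D$ such that
$$\sigma(d,\xi)=(\rho d,-\tau\xi),\qquad \beta(d,y)=(\rho d,\beta_Yy).$$
Changing the chamber only composes $A$ with a linear isomorphism, so in a real chart we take the chamber to be adapted.

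**Theorem 3.2.** *Suppose that charts exist at all points of $P$, and real charts at all points of $P^\sigma$. Suppose that $M$ is connected and $\Psi=q\mu$ is proper into a convex set $\mathcal T$. Define $L,Q,E_Q$ as in Theorem A.*

(a) *The set $\Psi(M)$ is convex and locally polyhedral, and $\Psi:L\to\Psi(M)\cap E_Q$ is an open surjection.*

(b) *If also $P$ is connected and $q$ is a proper map into $\mathcal T$, then $q(Q)=q(P)\cap E_Q$, the fibres of $q|_Q$ are connected, and $\mu(L)=\mu(M)\cap Q$.*

*Proof.* (a) For $x\in M$, apply Proposition 2.3(1) in a chart at $\mu(x)$. Lemma 3.1 then shows that $\Psi(M)$ is convex and coincides with $A(C)$ near $\Psi(x)$.

In a real chart at $p\in Q$ we have
$$Q\cap N=D^\rho\times(B\cap\mathfrak p). \tag{7}$$
The map $q$ sends this set openly into $A(\mathfrak a_+)$, with connected fibres. So the image of every nonempty open subset of $Q\cap N$ has affine span $A(\mathfrak a)$. Two real charts that overlap on $Q$ therefore give the same subspace $A(\mathfrak a)$. Since $Q$ is connected,
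$$A(\mathfrak a)=E_Q\quad\text{in every real chart centred on }Q. \tag{8}$$

Let $x\in L$. By Proposition 2.3(2), the image of any neighbourhood of $x$ in $L$ contains a neighbourhood of $\Psi(x)$ in $A(C\cap\mathfrak a)=A(C)\cap E_Q$. Near $\Psi(x)$ this set equals $\Psi(M)\cap E_Q$. So $\Psi:L\to\Psi(M)\cap E_Q$ is open. It is also closed, by properness. Its target is convex, hence connected, so it is surjective.

(b) Lemma 3.1 applies to $q$ on $P$, with cones $A(\mathfrak t_+)$, and on $Q$, with cones $A(\mathfrak a_+)$. So the fibres of $q|_Q$ are connected, and $q(P)$ is convex and locally equal to $A(\mathfrak t_+)$. By (8), the map $q:Q\to q(P)\cap E_Q$ is open. It is also closed, hence surjective.

Let $F$ be a fibre of $q|_Q$. The set $F\cap\mu(L)$ is compact. It is also open in $F$. Indeed, if $p=\mu(x)\in F$ with $x\in L$, then in a real chart at $p$ we have $F\cap N=D^\rho\times\{0\}$, which is the image of $D^\rho\times\{x\}\subset L$.

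Hence $\mu(L)$ is a union of fibres of $q|_Q$. Using (a),
$$\mu(L)=Q\cap q^{-1}(\Psi(L))=Q\cap q^{-1}(\Psi(M))\supset Q\cap\mu(M).$$
The reverse inclusion is clear. ∎

## 4. Proof of Theorem A

We construct charts. This is the cross-section construction of [AMM, Me], carried out compatibly with the involution.

Fix $p\in P$, and let $G$ be the identity component of its centralizer in $U$. For small balls $D\subset\mathfrak g^\perp$ and $B\subset\mathfrak g$, the map
$$(d,\xi)\mapsto e^d\,e^\xi p\,e^{-d}$$
is an open embedding. Indeed, its differential at $0$ is $(d,\xi)\mapsto(1-\operatorname{Ad}_p)d+\xi$.

The description of slices in [Me, §2.3] gives $q(e^\xi p)=A(\xi_+)$ for small $\xi$. Explicitly, conjugate $p$ to the standard representative of $\eta=q(p)$. Then the cone generated by $\mathcal A-\eta$ is a chamber of $G$, and $A$ is translation by $\eta$.

By equivariance, $\mu$ is transverse to $e^Bp$. So $Y=\mu^{-1}(e^Bp)$ is a $G$-manifold, and $(d,y)\mapsto e^dy$ identifies $D\times Y$ with $\mu^{-1}(N)$. Define $\nu:Y\to B$ by $\mu=e^\nu p$.

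Let $\mathsf h$ be the radial homotopy operator on forms on $\mathfrak g$. For $X\in\mathfrak g$ put
$$\varpi=\mathsf h\exp^*\chi,\qquad \alpha_X=\tfrac12\exp^*\langle\theta^L+\theta^R,X\rangle.$$
The Maurer–Cartan equations give $\iota_X\exp^*\chi=d\alpha_X$. Also $\mathsf h\alpha_X=\langle\cdot,X\rangle$. Hence
$$\iota_X\varpi=-\mathsf h\,d\alpha_X=d\langle\cdot,X\rangle-\alpha_X.$$
By (1), the invariant form $\omega_Y=\omega|_Y+\nu^*\varpi$ is closed and satisfies $\iota_X\omega_Y=d\langle\nu,X\rangle$.

To see that $\omega_Y$ is nondegenerate, let $v\in\ker\omega_Y$. The last identity gives $d\nu(v)=0$. Thus $d\mu(v)=0$ and $v\in\ker(\omega|_Y)$. By (1), $v$ is also $\omega$-orthogonal to the $U$-orbit. The orbit directions and $TY$ span $TM$, so $v\in\ker\omega\cap\ker d\mu=0$. We have constructed a chart.

If $\sigma(p)=p$, then $\tau$ preserves $G$ and $\mathfrak g^\perp$, and
$$\sigma(e^de^\xi p\,e^{-d})=e^{\tau d}e^{-\tau\xi}p\,e^{-\tau d}.$$
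So $\beta$ preserves $Y$, with $\nu\beta=-\tau\nu$ and $\beta(e^dy)=e^{\tau d}\beta(y)$. Inversion reverses $\chi$, the map $\tau$ preserves it, and $\mathsf h$ commutes with linear pullbacks. Hence $(-\tau)^*\varpi=-\varpi$ and $\beta^*\omega_Y=-\omega_Y$. The chart is real.

Theorem 3.2, with $\mathcal T=E$, gives assertions 1–3 and $q(Q)=\mathcal A\cap E_Q$. By (7), the fibre of $q|_Q$ near $p$ is $\{e^dpe^{-d}:d\in D^\tau\}$, which lies in the $K$-orbit of $p$. So $K$-orbits are open in these connected fibres, and each fibre is one orbit. ∎

In the setting of [S1], the chart at $p=1$ has $G=U$ and $A=\mathrm{id}$. Thus (8) gives $E_{Q_0}=\mathfrak a$. Since $\exp\mathfrak a\subset Q_0$, equation (2) follows.

**The image of the whole real locus need not be convex.** The double of $SU(2)$ [AMM] is $M=SU(2)^2$, with action $(u,v)\cdot(g,c)=(ugv^{-1},vcv^{-1})$, moment map $(gcg^{-1},c^{-1})$, and
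$$\omega=\tfrac12\langle\operatorname{Ad}_cg^*\theta^L\wedge g^*\theta^L\rangle+\tfrac12\langle g^*\theta^L\wedge c^*(\theta^L+\theta^R)\rangle.$$
The map $\beta(g,c)=(g,c^{-1})$ is a real structure for $\tau=\mathrm{id}$, and $\mu(M^\beta)=\{(1,1),(-1,-1)\}$.

**Assertion 1 can fail if $U$ is not simply connected.** Let $U=M=(\mathbb R/\mathbb Z)^2$, with $(a,b)\cdot(x,y)=(x,y+a-b)$, $\omega=dy\wedge dx$ and $\mu=(x,-x)$. Take $\tau(a,b)=(-b,-a)$ and $\beta(x,y)=(-x,y)$. Then $Q$ is the diagonal. The set $\mu(M)\cap Q$ has two points, but each $\mu(L)$ has only one.

## 5. Proof of Theorem B

### Definitions and Zung's theorem

A quasi-symplectic groupoid [Xu] is a Lie groupoid $\Gamma\rightrightarrows P$, with source $\mathsf s$ and target $\mathsf t$, carrying a multiplicative 2-form $\Omega$ and a closed 3-form $\chi$ on $P$. They satisfy $d\Omega=\mathsf s^*\chi-\mathsf t^*\chi$ and a nondegeneracy condition, which we use only through (Z) below. The groupoid is proper if it is Hausdorff and $(\mathsf s,\mathsf t)$ is proper.

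A *Hamiltonian $\Gamma$-space* is a $\Gamma$-manifold $\mu:M\to P$ with a 2-form $\omega$ such that
$$d\omega=-\mu^*\chi,\qquad \mathrm{act}^*\omega=\mathrm{pr}_\Gamma^*\Omega+\mathrm{pr}_M^*\omega,\qquad \ker\omega\cap\ker d\mu=0. \tag{9}$$

A *real structure* is an involutive automorphism $\Sigma$ of $\Gamma$, covering $\sigma$, together with an involution $\beta$ of $M$. They must change the signs of $\Omega,\chi,\omega$, and satisfy $\mu\beta=\sigma\mu$ and $\beta(\gamma x)=\Sigma(\gamma)\beta(x)$.

We use Zung's normal form [Z, Theorem 2.5, Corollary 2.6 and its proof].

**(Z)** *Let $\Gamma$ be proper, and let $G$ be the isotropy group at $p$. Let $S$ be a small submanifold through $p$ complementary to the orbit, and let $\varpi$ be a primitive of $\chi|_S$. Near $p$, the groupoid $(\Gamma|_S,\ \Omega+\mathsf t^*\varpi-\mathsf s^*\varpi)$ is isomorphic to the symplectic groupoid $T^*G=G\ltimes\mathfrak g^*$ near $0$.*

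When the coadjoint orbits of the isotropy groups are connected, the resulting Weyl chambers are the charts of an affine structure on $P/\Gamma$ [Z, §3]. A *developing map* is an invariant map $q:P\to E$ that has the form $\xi\mapsto A(\xi_+)$ in every such normal form, with $A$ an affine isomorphism. One exists, for example, if $P/\Gamma$ is simply connected.

### Linearizing the involution

**Lemma 5.1.** *Let $\Sigma$ be a germ along $G\times\{0\}$ of an antisymplectic involutive automorphism of $G\ltimes\mathfrak g^*$, with $\sigma(0)=0$. Then $\Sigma$ is conjugate, by a germ of a symplectic groupoid automorphism, to $(g,\xi)\mapsto(\tau g,-\tau^*\xi)$ for an involution $\tau$ of $G$.*

*Proof.* We use the path method. Write $\Sigma(g,\xi)=(\phi(g,\xi),\sigma(\xi))$ and put
$$\Sigma_r(g,\xi)=\big(\phi(g,r\xi),\ \sigma(r\xi)/r\big).$$
This family extends smoothly to $r\in[0,1]$. Scaling $\xi$ is a groupoid automorphism that rescales the symplectic form. So every $\Sigma_r$ is an antisymplectic involutive automorphism.

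We have $\Sigma_0(g,\xi)=(\tau g,d_0\sigma(\xi))$ with $\tau=\phi(\cdot,0)$. Since $\Sigma_0$ reverses the canonical form at $(1,0)$, we get $d_0\sigma=-\tau^*$.

Define vector fields $Z_r$ by $\partial_r\Sigma_r=2Z_r\circ\Sigma_r$. Then $2Z_r$ generates the path $\Sigma_r\Sigma_0$ of symplectic groupoid automorphisms. So $Z_r$ is symplectic and multiplicative, and it vanishes on the compact set $G\times\{0\}$. Its flow $F_r$ therefore exists near that set for $0\le r\le1$, and consists of germs of symplectic groupoid automorphisms.

Differentiating $\Sigma_r^2=1$ gives $(\Sigma_r)_*Z_r=-Z_r$. Therefore $\partial_r(\Sigma_rF_r)=Z_r\circ\Sigma_rF_r$. Uniqueness of flows gives $\Sigma_1F_1=F_1\Sigma_0$. ∎

### Construction of charts

Let $p\in P^\sigma$. Choose $S$ to be $\sigma$-invariant, and average $\varpi$ so that $\sigma^*\varpi=-\varpi$. By (Z) and Lemma 5.1 we may assume that
$$\Gamma|_S=G\ltimes B,\qquad \Sigma(g,\xi)=(\tau g,-\tau\xi).$$
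Here $\mathfrak g^*$ is identified with $\mathfrak g$ by an inner product invariant under $G$ and $\tau$, and $B$ is a small ball.

By equivariance, $\mu$ is transverse to $S$. On $Y=\mu^{-1}(S)$ put $\nu=\mu|_Y$ and $\omega_Y=\omega|_Y+\nu^*\varpi$. This form is closed and is reversed by $\beta$. The middle identity of (9) becomes the same identity for $T^*G$ and $\omega_Y$. That identity says that $\omega_Y$ is $G$-invariant with moment map $\nu$.

Evaluated at a unit, the middle identity of (9) also shows that $\ker d\mu$ is $\omega$-orthogonal to the $\Gamma$-orbits. The argument of §4 then proves that $\omega_Y$ is nondegenerate.

Choose a $\Sigma$-invariant complement $W$ of $\mathfrak g$ in $\ker d_{1_p}\mathsf s$. By averaging, extend its inclusion to a $\Sigma$-equivariant bundle map $W\times S\to(\ker d\mathsf s)|_S$. Compose this with the exponential map of a $\Sigma$-invariant metric on the source fibres. After shrinking $S$, we obtain a small invariant ball $D\subset W$ and a $\Sigma$-equivariant map
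$$\gamma:D\times S\to\Gamma,\qquad \mathsf s\gamma(d,z)=z,\qquad\gamma(0,z)=1_z.$$

The map $d\mathsf t$ sends $W$ isomorphically onto the tangent space of the orbit of $p$. So, after shrinking again, $\mathsf t\gamma$ is a diffeomorphism onto a neighbourhood $N$ of $p$. The map $(d,y)\mapsto\gamma(d,\nu(y))\,y$ identifies $D\times Y$ with $\mu^{-1}(N)$. Since $q$ is a developing map, these data form a real chart for the identity component of $G$.

Omitting the involutions gives a chart at any other point. Theorem B now follows from Theorem 3.2. ∎

## 6. Proof of Theorem C

We use the moduli space of flat connections on an $n$-holed sphere [AMM, Me], cut into two polygons in the manner of Ševera [Se]. The involution exchanges the polygons. We verify the axioms directly.

Let
$$M=\Big\{(g,h)\in U^n\times\prod_jP_j:\ g_1\cdots g_n=h_1\cdots h_n=1\Big\},\qquad \mu_j=h_jg_j^{-1}\in P_j .$$
Since $\prod_js_js_{j+1}=1$, we have $M\cong U^{2n-2}$, which is compact and connected. The group $U^n$ acts by $g_j\mapsto u_jg_ju_{j+1}^{-1}$ and $h_j\mapsto u_jh_ju_{j+1}^{-1}$.

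**The form.** On $\{g\in\hat U^n:g_1\cdots g_n=1\}$ put
$$b_j=g_1\cdots g_{j-1},\qquad \alpha_j=\operatorname{Ad}_{b_j}g_j^*\theta^R,\qquad \Lambda(g)=\tfrac12\sum_{i<j}\langle\alpha_i\wedge\alpha_j\rangle.$$
The $\alpha_j$ identify each tangent space with the set of $n$-tuples in $\mathfrak u$ with sum zero. Define
$$\omega=\Lambda(g)-\Lambda(h)+\tfrac12\sum_j\langle g_j^*\theta^L\wedge h_j^*\theta^L\rangle .$$
This expression is invariant under $\hat U^n$ and changes sign when $g$ and $h$ are exchanged.

**First axiom.** The standard identity
$$\tfrac12d\langle a^*\theta^L\wedge b^*\theta^R\rangle=a^*\chi+b^*\chi-(ab)^*\chi,$$
applied to the pairs $(b_j,g_j)$, gives $d\Lambda(g)=\sum g_j^*\chi$. Applied to $(h_j,g_j^{-1})$, it shows that the last term of $\omega$ has differential $\sum(h_j^*\chi-g_j^*\chi-\mu_j^*\chi)$. Hence $d\omega=-\sum\mu_j^*\chi$.

**Second axiom.** For $X\in\mathfrak u^n$ put $Z_j=\operatorname{Ad}_{b_j}X_j$. Then $\iota_X\alpha_j=Z_j-Z_{j+1}$. In particular, every tangent vector to the $g$-factor is generated by some $X$. Using $\sum\alpha_j=0$, we find
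$$\iota_X\Lambda(g)=-\tfrac12\sum_j\langle Z_j+Z_{j+1},\alpha_j\rangle=-\tfrac12\sum_j\big(\langle X_j,g_j^*\theta^R\rangle+\langle X_{j+1},g_j^*\theta^L\rangle\big). \tag{10}$$
Also $\iota_Xg_j^*\theta^L=\operatorname{Ad}_{g_j}^{-1}X_j-X_{j+1}$. The same formulas hold for $h$. In $\iota_X\omega$ the terms pairing $X_{j+1}$ with $g_j^*\theta^L$ or $h_j^*\theta^L$ cancel, leaving
$$\iota_X\omega=\tfrac12\sum_j\big\langle X_j,(\operatorname{Ad}_{g_j}+\operatorname{Ad}_{h_j})(h_j^*\theta^L-g_j^*\theta^L)\big\rangle=\tfrac12\sum_j\mu_j^*\langle\theta^L+\theta^R,X_j\rangle .$$

**Third axiom.** Let $v\in\ker\omega\cap\ker d\mu$, and choose $X$ generating its $g$-component. Then
$$h_j^*\theta^L(v)=g_j^*\theta^L(v)=\operatorname{Ad}_{g_j}^{-1}X_j-X_{j+1}.$$
By (10), the restriction of $\iota_v\omega$ to the $g$-factor is $-\sum\langle Z_j,\alpha_j\rangle$. It vanishes only if all $Z_j$ are equal. Then the $g$-component of $v$ is zero, and hence so is the $h$-component.

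**The real structure.** Put
$$\tau(u)_j=s_ju_js_j,\qquad \sigma(p)_j=s_jp_j^{-1}s_j,\qquad \beta(g,h)_j=(s_jh_js_{j+1},\ s_jg_js_{j+1}).$$
The map $\beta$ is the exchange of $g$ and $h$ followed by the action of $(s_1,\dots,s_n)$. So it reverses $\omega$, and the other identities of a real structure follow by substitution. Its fixed set is
$$L=\{h_j=s_jg_js_{j+1}\text{ for all }j\}\cong\{g\in U^n:g_1\cdots g_n=1\}.$$
This set is nonempty and connected, and on it $\mu_j=c_j(g_j)$.

A point $p$ is $\sigma$-fixed exactly when $(s_jp_j)^2=1$ for all $j$. The $U$-conjugacy classes are open in the manifold $\{s\in\hat U:s^2=1\}$, since both have tangent space $\ker(1+\operatorname{Ad}_s)=\operatorname{im}(1-\operatorname{Ad}_s)$. Hence $Q=\prod_jc_j(U)$.

The map $c_j$ identifies $U/K_{j+1}$ with $c_j(U)$, equivariantly for $K_j$. So the last sentence of Theorem A gives the assertion about $\delta_j$. Assertion 2 shows that
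$$\Psi(L)=\{(\delta_1(g_1),\dots,\delta_n(g_n)):g_1\cdots g_n=1\}$$
is a convex polytope.

**The equivalence.** Suppose that $\prod u_jp_ju_j^{-1}=1$, where $p_j=c_j(a_j)$ and $u_j\in U$. Then $g_j=u_j^{-1}u_{j+1}$ and $h_j=p_jg_j$ define a point of $M$ with $\mu=p$. By Theorem A, $p\in\mu(M)\cap Q=\mu(L)$. So there are $g'_j$ with product $1$ and $c_j(g'_j)=c_j(a_j)$, that is, $g'_j\in a_jK_{j+1}$.

Conversely, suppose $g_j\in K_ja_jK_{j+1}$ have product $1$. Put $r_j=b_js_jb_j^{-1}$. Then $r_jr_{j+1}=b_jc_j(g_j)b_j^{-1}\in\mathcal C_j$, and $\prod r_jr_{j+1}=1$. ∎

## 7. Proof of Theorem D

**Part 1.** Take $\hat U=\{u\in U(N):\det u=\pm1\}$ or $\hat U=Sp(N)$. Let $s_j$ be the reflection in a fixed subspace $V_j^0$ of the prescribed dimension. Write $V_j=u_jV^0_j$ with $u_j\in U$, and put $g_j=u_j^{-1}u_{j+1}$. These $g$ range over all tuples with product $1$, and $c_j(g_j)$ is conjugate to the product of the reflections in $V_j$ and $V_{j+1}$.

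Consider two subspaces of dimensions $d,d'$, and put $m=\min(d,d',N-d,N-d')$. Only the first $m$ principal angles $x_1,\dots,x_m$ can be nonzero. By the CS decomposition, the product of the two reflections is a direct sum of rotations through $2x_1,\dots,2x_m$, of $-1$ on a space of dimension $|d-d'|$, and of the identity.

Over $\mathbb C$, identify $P_j$ with $SU(N)$ by multiplying by $e^{-i\pi|d-d'|/N}$. The alcove coordinate of the product is then a fixed translate of
$$(\pi,\dots,\pi,\ 2x_1,\dots,2x_m,\ 0,\dots,0,\ -2x_m,\dots,-2x_1).$$
Over $\mathbb H$ it is $(\pi,\dots,\pi,2x_1,2x_1,\dots,2x_m,2x_m,0,\dots,0)$. In both cases $\delta_j$ is an injective affine function of the angles. Theorem C now gives part 1.

**Part 2.** Put $x=\angle(V_0,aV_0)$ and $y=\angle(V_0,bV_0)$. The equality $KaKbK=U$ says that for all $k$-planes $V,V'$ there is a $k$-plane $W$ with $\angle(V,W)=x$ and $\angle(W,V')=y$. Taking $V=V'$ gives $x=y$. Call $x$ *good* if this condition holds with $y=x$.

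*Necessity.* Let $x$ be good and take $V\perp V'$. Let $R,R'$ be the compressions to $W$ of the orthogonal projections onto $V,V'$. Both have eigenvalues $\cos^2x_i$. The operator $1-R-R'$ is positive semidefinite of rank at most $r$. The min–max principle, applied to $1-R$ and $R'$, gives
$$\sin^2x_i\ \ge\ \cos^2x_{k+1-i}\ \ge\ \sin^2x_{i+r},$$
where the second inequality is for $i\le k-r$. These are the inequalities (3).

*Sufficiency.* Let $\Pi$ be the polytope of part 1 for three $k$-planes. The good set is the intersection, over all angle vectors $z$, of the sets $\{x:(x,x,z)\in\Pi\}$. It is therefore convex.

Let $x$ satisfy (3), and put $t_i=4x_i/\pi-1\in[-1,1]$. The conditions become
$$t_i\ge t_{i+1},\qquad t_i\ge-t_{k+1-i},\qquad t_{i+r}\le-t_{k+1-i}.$$
They are preserved when an odd nondecreasing function is applied to every coordinate. The functions $f_s(t)=\operatorname{sgn}(t)\mathbf 1_{|t|>s}$ are of this kind, and $t=\int_0^1f_s(t)\,ds$. So $x$ is a convex combination of solutions of (3) with entries in $\{\frac\pi2,\frac\pi4,0\}$. It suffices to show that these are good.

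Suppose such a solution has $l$ entries equal to $\frac\pi4$ and $m$ entries equal to $0$. By (3), the number of entries equal to $\frac\pi2$ is $m+c$ with $0\le c\le r$. Thus $k=l+2m+c$.

Given $V,V'$, the CS decomposition gives an orthogonal splitting
$$\mathbb F^N=H_1\oplus\dots\oplus H_k\oplus\mathbb F^r.$$
Here $H_j$ has an orthonormal basis $e_j,e_j'$. The space $V$ is spanned by the $e_j$, and $V'$ by the vectors $e_j\cos\phi_j+e'_j\sin\phi_j$. Divide the planes $H_j$ into $l$ single planes, $m$ pairs, and $c$ further planes. Build $W$ as an orthogonal sum of the following pieces.

- In each of the $l$ planes, take the line spanned by $e_j+e'_j\sqrt{-1}$. It makes the angle $\frac\pi4$ with both $V$ and $V'$.
- In each of the $m$ pairs $H_j\oplus H_{j'}$, take $H_j$. Within this block it makes the angles $(\frac\pi2,0)$ with both.
- To each of the remaining $c$ planes adjoin a different coordinate line of $\mathbb F^r$, and take that line. It makes the angle $\frac\pi2$ with both.

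Then $\angle(V,W)=\angle(W,V')=x$, so $x$ is good. ∎

## References

[AW] S. Agnihotri, C. Woodward, *Eigenvalues of products of unitary matrices and quantum Schubert calculus*, Math. Res. Lett. 5 (1998).

[AMM] A. Alekseev, A. Malkin, E. Meinrenken, *Lie group valued moment maps*, J. Differential Geom. 48 (1998).

[AMW] A. Alekseev, E. Meinrenken, C. Woodward, *Linearization of Poisson actions and singular values of matrix products*, arXiv:math/0012112.

[Be] P. Belkale, *Local systems on $\mathbb P^1-S$ for $S$ a finite set*, Compositio Math. 129 (2001).

[BK] C. Bjorndahl, Y. Karshon, *Revisiting Tietze–Nakajima: local and global convexity for maps*, Canad. J. Math. 62 (2010); arXiv:math/0701745.

[CDM] M. Condevaux, P. Dazord, P. Molino, *Géométrie du moment*, Séminaire Sud-Rhodanien de Géométrie, Lyon, 1988.

[Du] J. J. Duistermaat, *Convexity and tightness for restrictions of Hamiltonian functions to fixed point sets of an antisymplectic involution*, Trans. Amer. Math. Soc. 275 (1983).

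[EL] S. Evens, J.-H. Lu, *Thompson's conjecture for real semi-simple Lie groups*, arXiv:math/0310098.

[FW] E. Falbel, R. Wentworth, *Eigenvalues of products of unitary matrices and Lagrangian involutions*, Topology 45 (2006).

[HNP] J. Hilgert, K.-H. Neeb, W. Plank, *Symplectic convexity theorems and coadjoint orbits*, Compositio Math. 94 (1994).

[Ho] T. Holden, *Non-abelian convexity of based loop groups*, arXiv:1509.05369.

[JM] L. Jeffrey, A.-L. Mare, *Real loci of based loop groups*, arXiv:0903.0840.

[KLM] M. Kapovich, B. Leeb, J. Millson, *Convex functions on symmetric spaces, side lengths of polygons and stability inequalities for weighted configurations at infinity*, arXiv:math/0311486.

[Ki] F. Kirwan, *Convexity properties of the moment mapping III*, Invent. Math. 77 (1984).

[Kn] F. Knop, *Convexity of Hamiltonian manifolds*, J. Lie Theory 12 (2002).

[Me] E. Meinrenken, *Convexity for twisted conjugation*, Math. Res. Lett. 24 (2017); arXiv:1512.09000.

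[MW] E. Meinrenken, C. Woodward, *Hamiltonian loop group actions and Verlinde factorization*, J. Differential Geom. 50 (1998).

[OS] L. O'Shea, R. Sjamaar, *Moment maps and Riemannian symmetric pairs*, Math. Ann. 317 (2000); arXiv:math/9902059.

[Pa] B. Pawlowski, *Large products of double cosets for symmetric subgroups*, arXiv:2604.07850.

[S1] F. Schaffhauser, *A real convexity theorem for quasi-hamiltonian actions*, arXiv:0705.0858.

[S2] F. Schaffhauser, *Decomposable representations and Lagrangian submanifolds of moduli spaces associated to surface groups*, arXiv:math/0703869.

[Se] P. Ševera, *Moduli spaces of flat connections and Morita equivalence of quantum tori*, Doc. Math. 17 (2012).

[Sj] R. Sjamaar, *Convexity properties of the moment mapping re-examined*, Adv. Math. 138 (1998).

[TW] C. Teleman, C. Woodward, *Parabolic bundles, products of conjugacy classes and Gromov–Witten invariants*, Ann. Inst. Fourier 53 (2003).

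[Xu] P. Xu, *Momentum maps and Morita equivalence*, J. Differential Geom. 67 (2004).

[Z] N. T. Zung, *Proper groupoids and momentum maps: linearization, affinity, and convexity*, Ann. Sci. École Norm. Sup. 39 (2006); arXiv:math/0407208.
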